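\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{remark}{Remark}
\newcommand{\om}{\omega}
\newcommand{\cN}{\mathcal N}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Met}{\mathrm{Met}}
\newcommand{\Ser}{\mathrm{Ser}}
\newcommand{\lc}{\mathrm{lc}}
\newcommand{\ball}{\mathrm{ball}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dg}{\rightsquigarrow}
\newcommand{\bS}{\mathbf\Sigma^1_1}
\newcommand{\bP}{\mathbf\Pi^1_1}

\title{Rice Theorems and Borel Invariants for Polish and Quasi-Polish Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lower bounds for the complexity of topological properties are usually proved one property at a time. We prove general theorems of Rice type. For every nowhere locally compact Polish space $X$ we construct complete metric spaces $X_T$, depending continuously on a tree $T$, which are homeomorphic to $X$ if $T$ is well-founded and to the Hilbert space otherwise. Hence every non-trivial topological property of such spaces is $\bP$-hard or $\bS$-hard, and every Borel assignment of topological invariants is constant on them. We also show that a Polish space has a Borel homeomorphism class only if it is compact, determine all Borel invariants of quasi-Polish spaces, and obtain Rice theorems for the standard numberings of effective Polish and quasi-Polish spaces.
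\end{abstract}

\section{Introduction}

The computability theory of countable structures draws on a rich supply of definable invariants. By theorems of Scott and Lopez-Escobar, every isomorphism class is Borel, and the Borel invariant classes are those axiomatized by infinitary sentences (see \cite[Section 16]{ke}). Homeomorphism classes of compact metrizable spaces are also Borel, by a theorem of Ryll-Nardzewski \cite{rn}. For general Polish and quasi-Polish spaces it is much less clear what can be read off from a presentation. De Brecht, Kihara and Selivanov \cite{bks} point out the difficulty of describing a space by one countable structure, and they study the situation through numberings and index sets.

Earlier results concern either the whole homeomorphism relation or particular properties. Homeomorphism of Polish spaces lies above all analytic equivalence relations \cite{flr}. This excludes simple complete invariants but leaves room for partial ones. As for particular properties, local compactness is $\Pi^1_1$-complete \cite{ns}, and so is being homeomorphic to the real line \cite{hh}, while connectedness is $\mathbf\Pi^1_2$-complete \cite{ds}. For quasi-Polish spaces, the separation axioms and metrizability are $\Pi^1_1$-complete \cite{bks}; see also \cite{glm}. Each of these results has a construction of its own.

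In this paper we prove lower bounds for all properties at once. Our main result (Theorem \ref{main}) is an analogue of Rice's theorem \cite{rice} for nowhere locally compact Polish spaces, in which the Hilbert space $\ell^2$ plays the part of the nowhere defined function. It implies that \emph{every analytic topological property of some nowhere locally compact Polish space is a property of $\ell^2$}. It also implies that these spaces have no Borel invariants at all. Suppose that we assign to each complete separable metric space, in a Borel way, a number, a countable structure, a compact space or a Banach space, and that homeomorphic spaces receive isomorphic objects. Then the Baire space, $\ell^2$, the complete Erd\H os space and every other nowhere locally compact space receive the same object up to isomorphism. In particular, there is no non-trivial Borel homotopy invariant of Polish spaces.

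We also prove the converse of Ryll-Nardzewski's theorem: \emph{the homeomorphism class of a Polish space is Borel if and only if the space is compact} (Theorem \ref{classes}). For quasi-Polish spaces with overt ideal presentations we determine the Borel invariants completely: \emph{they are exactly the invariants of the Boolean algebra of regular open sets} (Theorem \ref{qp}). These results are boldface, so they apply to index sets relative to a suitable oracle. For the numberings $\mu,\pi,\iota$ of \cite{bks} we prove a Rice theorem with no oracle (Theorem \ref{index}).

The proof of the main result uses infinite-dimensional topology. We realize $X$ as the complement of countably many closed ``walls'' in a product of Banach spaces, where the $m$-th wall depends only on the first $m$ coordinates. A point on the $m$-th wall is admitted to $X_T$ only if its next coordinate is a flow through $T$. Flows form a closed convex set, so Michael's selection theorem lets maps cross the walls as soon as $T$ has a branch. The main difficulty is that a metric presentation lists a dense sequence, and so we need $X$ to be dense in $X_T$. For this we refine, in the Polish case, Bowers' theorem \cite{bo} that nowhere locally compact separable metric spaces embed densely in $\ell^2$. The idea of attaching new points along the branches of a tree is classical and is also used in \cite{ns,bks}.

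Section \ref{prel} contains preliminaries. In Section \ref{degen} we state the main result and derive its consequences, and we prove it in Sections \ref{towers} and \ref{repr}. Section \ref{local} treats spaces with points of local compactness, and Section \ref{homeo} treats homeomorphism classes. We conclude with index sets in Section \ref{numb} and quasi-Polish spaces in Section \ref{quasi}.

\section{Preliminaries}\label{prel}

We write $\simeq$ for homeomorphism, $\cN$ for the Baire space and $Q$ for the Hilbert cube. Maps are continuous unless they are called Borel. A \emph{property} is any class of spaces closed under $\simeq$. For descriptive set theory see \cite{ke}, and for quasi-Polish spaces see \cite{br}.

Let $\Tr$ be the Polish space of trees on $\om$. The well-founded trees form a $\bP$-complete set. For $T\in\Tr$ put
\[N_T=\{b\in\cN\mid (b(2n))_{n}\in[T]\},\qquad N_T^+=\{0^\om\}\cup\{0^n1b\mid n\in\om,\ b\in N_T\}.\]
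These sets are effectively closed, uniformly in $T$. If $T$ is well-founded, then $N_T$ is empty and $N_T^+$ is a singleton. Otherwise both are homeomorphic to $\cN$, by the Alexandrov--Urysohn theorem \cite[7.7]{ke}.

We use two Polish spaces of presentations of non-empty spaces. The first is the space $\Met\subseteq\mathbb R^{\om\times\om}$ of pseudometrics on $\om$. A pseudometric presents its completion, in which the elements of $\om$ are called \emph{special points}. Let $X^\lc$ be the open set of points of $X$ which have a compact neighborhood. We call $X$ \emph{nowhere locally compact} if $X^\lc=\emptyset$. An open ball has compact closure iff its special points form a totally bounded set. Hence compactness and nowhere local compactness are Borel in $\Met$, and local compactness is coanalytic.

The second is the space $\Ser$ of transitive relations $\prec$ on $\om$ which are \emph{serial}, meaning that for each $n$ there is $m$ with $n\prec m$. Such a relation presents the space $\mathbf I(\prec)$ of non-empty directed lower sets, with basic open sets $[n]=\{I\mid n\in I\}$. By seriality, every $[n]$ is non-empty, and $[m]$ meets $[n]$ iff $m,n$ have a common upper bound. The quasi-Polish spaces are exactly the spaces of ideals of transitive relations \cite[Theorem 11]{bps}. A presentation of a non-empty space is made serial by deleting the elements which lie in no ideal and repeating the others infinitely often. Thus $\Ser$ consists of overt presentations, and it covers all non-empty quasi-Polish spaces.

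An \emph{$\ell^2$-manifold} is a separable metrizable space locally homeomorphic to $\ell^2$. A closed set $A\subseteq X$ is a \emph{Z-set} if every map $Q\to X$ is a uniform limit of maps missing $A$. We need the following facts.
\begin{enumerate}
\item[(F1)] Let $\Phi$ be a lower semicontinuous function from a metrizable space to the non-empty closed convex subsets of a Banach space. Every continuous selection of $\Phi$ on a closed (possibly empty) set extends to a continuous selection on the whole space \cite{mi}.
\item[(F2)] A Polish absolute neighborhood retract $X$ is an $\ell^2$-manifold if, for every open cover $\mathcal U$ of $X$, every map $\om\times Q\to X$ is $\mathcal U$-close to a map $g$ such that the sets $g(\{n\}\times Q)$ form a discrete family \cite{to}.
\item[(F3)] Homotopy equivalent $\ell^2$-manifolds are homeomorphic, and every $\ell^2$-manifold is homeomorphic to an open subset of $\ell^2$ \cite{he}. Also $\ell^1\simeq\ell^2$ (see \cite{bp}).
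\item[(F4)] A homeomorphism between two Z-sets of $\ell^2$, or of $Q$, extends to a homeomorphism of the whole space \cite{an}. If $A$ is a Z-set in an $\ell^2$-manifold $M$, then $M\setminus A\simeq M$ \cite{ahw}.
\item[(F5)] Every Polish space has a closed embedding into $\ell^1$ with bounded image.
\end{enumerate}
For (F5), fix a complete metric and locally finite partitions of unity $(\varphi_{n,i})_i$ with supports of diameter at most $2^{-n}$. Send $x$ to $(2^{-n}\varphi_{n,i}(x))_{n,i}$. A sequence whose images converge is then Cauchy.

\section{Degenerating spaces}\label{degen}

Here we introduce the relation which gives all our lower bounds, and we state the main result. In the next definition, presentations are taken either all from $\Met$ or all from $\Ser$. We use $\Met$ until Section \ref{numb}.

\begin{definition}
\begin{enumerate}
\item A space $X$ \emph{degenerates} to $Y$, written $X\dg Y$, if there is a Borel map $T\mapsto p_T$ such that $p_T$ presents a copy of $X$ for well-founded $T$ and a copy of $Y$ for ill-founded $T$.
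\item A \emph{Borel invariant} on a class of spaces is a Borel map $f$ from the presentations of these spaces to a standard Borel space with an analytic or coanalytic equivalence relation $\sim$, such that $f(p)\sim f(q)$ whenever $p,q$ present homeomorphic spaces. Its \emph{value} at a space is the corresponding $\sim$-class.
\end{enumerate}
\end{definition}

Examples of such relations $\sim$ are equality, isomorphism of countable structures, homeomorphism of compact spaces and isomorphism of separable Banach spaces. The complexity of a property means the complexity of its set of presentations.

\begin{lemma}\label{hard}
Let $X\dg Y$. A property true of $X$ and false of $Y$ is $\bP$-hard. A property false of $X$ and true of $Y$ is $\bS$-hard. Every Borel invariant defined at $X$ and $Y$ has the same value at both.
\end{lemma}

\begin{proof}
The first two assertions are immediate. Suppose that the values of $f$ at $X$ and $Y$ differ. Their preimages under $T\mapsto f(p_T)$ are then the set of well-founded trees and the set of ill-founded trees. The former is not analytic and the latter is not coanalytic, so $\sim$ is neither analytic nor coanalytic.
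\end{proof}

The next lemma saves us from writing down presentations.

\begin{lemma}\label{family}
Let $P$ be quasi-Polish and let $S\subseteq\Tr\times P$ be $\mathbf\Pi^0_2$. Suppose that one sequence $(x_n)$ is contained and dense in every section $S_T$. Then there is a Borel map $\Tr\to\Ser$ sending $T$ to a presentation of $S_T$. If $P$ is Polish, there is a continuous such map $\Tr\to\Met$.
\end{lemma}

\begin{proof}
If $P$ is Polish, take a complete metric $\rho$ on $S$ and put $d_T(i,j)=\rho((T,x_i),(T,x_j))$. Since $\{T\}\times S_T$ is closed in $S$, the pseudometric $d_T$ presents $S_T$.

In general, the passage from a $\Pi^0_2$-code to a transitive relation is uniformly effective (\cite[Theorem 11]{bps}, \cite[Theorem 3]{br2}; cf.\ \cite[Section 7]{bks}). So we obtain relations $\prec_T$ and homeomorphisms $h_T\colon S_T\to\mathbf I(\prec_T)$ which are Borel in $T$. By density, the set of elements lying in some ideal is $\bigcup_nh_T(x_n)$, which is Borel in $T$. We use it to make $\prec_T$ serial as in Section \ref{prel}.
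\end{proof}

\begin{theorem}\label{main}
Let $X$ be a non-empty nowhere locally compact Polish space, and let $M$ be a connected $\ell^2$-manifold, for example $\ell^2$ itself. There is a continuous map which, given $T\in\Tr$, returns a presentation in $\Met$ of a space $X_T$ such that
\[
\begin{cases}
X_T\simeq X&\text{if $T$ is well-founded},\\
X_T\simeq M&\text{if $T$ is ill-founded}.
\end{cases}
\]
\end{theorem}

\begin{corollary}\label{rice}
\begin{enumerate}
\item A property true of some nowhere locally compact Polish space and false of $\ell^2$ is $\bP$-hard. With ``true'' and ``false'' exchanged, it is $\bS$-hard. In particular, a Borel property holds of all such spaces or of none.
\item Every Borel invariant on the nowhere locally compact Polish spaces is constant.
\item Every Borel invariant on the Polish spaces which depends only on the homotopy type is constant.
\item A property which distinguishes two connected $\ell^2$-manifolds is both $\bP$-hard and $\bS$-hard.
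\end{enumerate}
\end{corollary}

\begin{proof}
Items 1 and 2 follow from Theorem \ref{main} and Lemma \ref{hard}. For item 3, note that $X$ is homotopy equivalent to the nowhere locally compact space $X\times\ell^2$. For item 4, note that any two connected $\ell^2$-manifolds degenerate to each other.
\end{proof}

We divide the proof of Theorem \ref{main} into two propositions, one in each of the next two sections.

\section{Towers and Hilbert manifolds}\label{towers}

Let $E=\ell^1(\om^{<\om}\cup\{*\})$, where $*$ is a new symbol. For a tree $T$, let $A_T$ be the set of \emph{flows} through $T$. These are the $c\in E$ such that $c(\emptyset)=1$ and, for all $\sigma\in\om^{<\om}$,
\[c(\sigma)\geq0,\qquad c(\sigma)=2\sum_{i}c(\sigma i),\qquad \sigma\notin T\Rightarrow c(\sigma)=0 .\]
There is no condition on $c(*)$. The set $A_T$ is convex, and $\{(T,c)\mid c\in A_T\}$ is closed. A branch $b$ of $T$ gives a flow with $c(b|n)=2^{-n}$ and all other entries zero. Conversely, a node with positive flow has a child with positive flow. Thus $A_T\neq\emptyset$ iff $T$ is ill-founded.

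Fix a non-empty connected open set $M\subseteq E$. For $a=(a_0,a_1,\dots)\in M\times E^\om$ we write $a|m=(a_0,\dots,a_{m-1})$.

\begin{definition}
A \emph{tower over $M$} is a sequence $U=(U_m)_{m\geq1}$ of open sets $U_m\subseteq M\times E^{m-1}$. We put
\begin{align*}
L(U)&=\{a\in M\times E^\om\mid(\forall m\geq1)\ a|m\in U_m\},\\
L_T(U)&=\{a\in M\times E^\om\mid(\forall m\geq1)\ (a|m\in U_m\ \text{ or }\ a_m\in A_T)\}.
\end{align*}
\end{definition}

The set $\{(T,a)\mid a\in L_T(U)\}$ is $G_\delta$. We always have $L(U)\subseteq L_T(U)$, with equality when $T$ is well-founded. For the rest of this section, $T$ is ill-founded and $L=L_T(U)$.

\begin{lemma}\label{lift}
Let $K$ be metrizable, with closed subsets $K_1\supseteq K_2\supseteq\cdots$. Let $f=(f_m)_{m\geq0}\colon K_1\to L$ be a map, and let $g_0\colon K\to M$ extend $f_0$. Then there are maps $g_m\colon K\to E$, $m\geq1$, such that $g_m=f_m$ on $K_m$ and $g=(g_m)_{m\geq0}$ maps $K$ into $L$. Moreover, for $m\geq1$ we may prescribe $y\mapsto g_m(y)(*)$ to be any real map on $K$ which agrees with $f_m(y)(*)$ on $K_m$.
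\end{lemma}

\begin{proof}
Suppose that $g_0,\dots,g_{m-1}$ are defined. Let $\Phi(y)=E$ if $(g_0(y),\dots,g_{m-1}(y))\in U_m$, and $\Phi(y)=A_T$ otherwise. The values of $\Phi$ are non-empty, closed and convex. Since $U_m$ is open, $\Phi$ is lower semicontinuous. On $K_m$ we have $g_j=f_j$ for $j<m$, so $f_m|K_m$ is a selection of $\Phi$. By (F1) it extends to a selection $g_m$ on $K$. Replacing the $*$-coordinate of $g_m$ by the prescribed map again gives a selection which extends $f_m|K_m$.
\end{proof}

The verification of (F2) below follows the usual pattern for inverse limits; compare \cite{ch}.

\begin{proposition}\label{hilbert}
If $T$ is ill-founded, then $L_T(U)\simeq M$, and
\[L_*=\{a\in L_T(U)\mid(\forall m\geq1)\ a_m(*)=0\}\]
is a Z-set in $L_T(U)$.
\end{proposition}

\begin{proof}
The space $L$ is Polish because it is $G_\delta$. Let $f$ be a map into $L$ from a closed subset $K'$ of a metrizable space. Since $M$ is open in a Banach space, $f_0$ extends over a neighborhood of $K'$. By Lemma \ref{lift} with all $K_m=K'$, so does $f$. Hence $L$ is an absolute neighborhood retract.

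Lemma \ref{lift} with $K=M$, $g_0=\mathrm{id}$ and $K_m=\emptyset$ gives a section $s\colon M\to L$ of the projection $a\mapsto a_0$. Next take $K=L\times[0,1]$, $K_m=L\times\{0,1\}$ and $g_0(a,t)=a_0$, with $f(a,0)=a$ and $f(a,1)=s(a_0)$. The lemma gives a homotopy from the identity to $a\mapsto s(a_0)$. Thus $L$ is homotopy equivalent to $M$. By (F3), it suffices to check the condition in (F2).

We use the metric $\rho(a,b)=\max_m\min\{2^{-m},\|a_m-b_m\|\}$. Given an open cover of $L$, choose a map $\varepsilon\colon L\to(0,1]$ such that each ball with center $a$ and radius $\varepsilon(a)$ lies in a member of the cover. Let $K=\om\times Q$ and $f\colon K\to L$. For $m\geq1$, consider the disjoint closed sets
\[K_m=\{y\mid\varepsilon(f(y))\leq2^{-m}\},\qquad K'_m=\{y\mid\varepsilon(f(y))\geq2^{1-m}\}.\]
By Tietze's theorem and Lemma \ref{lift}, there is $g\colon K\to L$ with $g_0=f_0$, with $g_m=f_m$ on $K_m$, and with
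\begin{equation}\label{mark}
g_m(y)(*)=n+1\qquad\text{for }y\in K'_m\cap(\{n\}\times Q).
\end{equation}
If $m\geq1$ is least with $y\notin K_m$, then $g(y)|m=f(y)|m$. Hence
\[\rho(f(y),g(y))\leq2^{-m}<\varepsilon(f(y)),\]
and $g$ is close to $f$ as required.

Suppose that the sets $g(\{n\}\times Q)$ do not form a discrete family. Then there are $a\in L$ and $y_j\in\{n_j\}\times Q$ with $g(y_j)\to a$ and $n_{j+1}\neq n_j$ for all $j$. If $\varepsilon(f(y_j))\to0$ along a subsequence, then $f(y_j)\to a$ along it, which contradicts $\varepsilon(a)>0$. So all $y_j$ lie in one $K'_m$. By \eqref{mark} the integers $n_j$ converge, a contradiction. Therefore $L\simeq M$.

Finally, every $y$ lies in some $K'_m$, so $g$ misses the closed set $L_*$ by \eqref{mark}. Restricting to $\{0\}\times Q$ shows that $L_*$ is a Z-set.
\end{proof}

\section{Tower presentations of nowhere locally compact spaces}\label{repr}

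Throughout this section, $Y$ is a non-empty nowhere locally compact space with a complete separable metric, and $B\subseteq Y$ is closed and nowhere dense. The set $B$ is needed only in Section \ref{local}.

\begin{proposition}\label{dense}
Let $M\subseteq E$ be non-empty, open and connected. There are a tower $U$ over $M$ and a homeomorphism $e\colon Y\to L(U)$ such that $L(U)$ is dense in $M\times E^\om$. Moreover, $e(B)$ is closed in $M\times E^\om$, and $e_m(b)(*)=0$ for all $b\in B$ and $m\geq1$.
\end{proposition}

We need two lemmas. The first makes a map dense by pulling the points of a closed discrete set along paths. This is the only place where nowhere local compactness is used.

\begin{lemma}\label{fingers}
Let $H$ be a separable Banach space and $g\colon Y\to H$ a map. Let $(V_i)_{i\in I}$, $I\subseteq\om$, be a locally finite cover of $Y$ by non-empty open sets, and let $\Omega_i\subseteq H$ be non-empty and open. Suppose that for each $y$ the set
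\[\Omega(y)=\bigcup\{\Omega_i\mid y\in V_i\}\]
is connected and contains $g(y)$. Then there is a map $f\colon Y\to H$ such that $f=g$ on $B$, $f(y)\in\Omega(y)$ for all $y$, and $f(Y)$ is dense in $\bigcup_i\Omega_i$.
\end{lemma}

\begin{proof}
Every non-empty open subset of $Y$ contains a non-compact closed set, and hence an infinite closed discrete subset of $Y$. Closed discrete sets are nowhere dense, since $Y$ has no isolated points. So we can choose inductively pairwise disjoint infinite closed discrete sets $D_i\subseteq V_i\setminus B$. By local finiteness, $D=\bigcup_iD_i$ is closed and discrete.

Choose points $t_z\in\Omega_i$, $z\in D_i$, which form a dense subset of $\Omega_i$. For $z\in D$, the set $\Omega(z)$ is open and connected, so it contains a path $\gamma_z$ from $g(z)$ to $t_z$. Choose a discrete family of open neighborhoods $G_z$ of the points $z\in D$, so small that:
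\begin{enumerate}
\item $G_z$ misses $B$ and is contained in each of the finitely many $V_j$ which contain $z$;
\item $\gamma_z(s)+g(y)-g(z)\in\Omega(z)$ for all $y\in G_z$ and $s\in[0,1]$.
\end{enumerate}
The second condition can be met because the path is compact. Let $\beta_z\colon Y\to[0,1]$ be a map with $\beta_z(z)=1$ which vanishes outside $G_z$, and put
\[f(y)=g(y)+\sum_{z\in D}\bigl(\gamma_z(\beta_z(y))-g(z)\bigr).\]
The summand for $z$ vanishes outside $G_z$, so $f$ is continuous and equals $g$ off $\bigcup_zG_z$. For $y\in G_z$ we have $f(y)\in\Omega(z)\subseteq\Omega(y)$. Finally, $f(z)=t_z$ for $z\in D$, which gives density.
\end{proof}

The second lemma adds one coordinate. The new coordinate locates a point of $Y$ up to a small error, and density is retained.

\begin{lemma}\label{step}
Let $H$ be a separable Banach space, let $f\colon Y\to H$ and $\varepsilon\colon Y\to(0,1]$ be maps, and let $\eta>0$. There is a map $f'=(f'_H,f'_E)\colon Y\to H\times E$ such that:
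\begin{enumerate}
\item $\|f'_H(y)-f(y)\|\leq\varepsilon(y)$ for all $y$;
\item the closure of $f'(Y)$ contains $f(Y)\times E$;
\item every point of $f'(Y)$ has a neighborhood in $H\times E$ whose preimage has diameter at most $\eta$;
\item $f'_H(b)=f(b)$ and $f'_E(b)(*)=0$ for all $b\in B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a locally finite cover $(V_i)_{i\in I}$, $I\subseteq\om$, by non-empty open sets of diameter at most $\eta/3$, together with $h_i\in H$ and $r_i>0$, such that
\[f(V_i)\subseteq\ball(h_i,r_i)\qquad\text{and}\qquad\varepsilon\geq3r_i\text{ on }V_i.\]
Put $W_i=\ball(h_i,2r_i)$. Let $\psi_i\colon H\to[0,1]$ be a map which is positive exactly on $W_i$ and equals $1$ on $\ball(h_i,r_i)$. For $c\in E$, write $c(i)$ for its coordinate at the one-element string $i$. On $H\times E$ define
\[s_i(h,c)=2^{-i}\psi_i(h)\exp(c(i)),\qquad t_i=\sup\{s_j\mid V_j\cap V_i=\emptyset\},\]
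where $\sup\emptyset=0$. We have $s_j(h,c)\leq2^{-j}\exp\|c\|$. So each $t_i$ is continuous, and $\sup_js_j$ is attained wherever it is positive. Let
\[\Omega_i=\{(h,c)\mid s_i(h,c)>t_i(h,c)\}.\]
This is an open subset of $W_i\times E$. It has the following three properties.

(a) \emph{If $\Omega_i$ meets $\Omega_j$, then $V_i$ meets $V_j$.} Otherwise $s_i>s_j>s_i$ at a common point.

(b) \emph{$\Omega_i$ is non-empty and connected.} The function $t_i$ does not depend on $c(i)$. So increasing $c(i)$ keeps a point inside $\Omega_i$, and a sufficiently large increase moves any given compact subset of $W_i\times E$ into $\Omega_i$. Apply this to the segment between two points of $\Omega_i$.

(c) \emph{$\bigcup_i\Omega_i$ is dense in $\bigcup_iW_i\times E$.} At a point of the latter set, take $i$ with $s_i$ maximal. Any increase of $c(i)$ moves the point into $\Omega_i$.

Next choose maps $\varphi_i\colon Y\to[0,1]$ vanishing outside $V_i$, with $\max_i\varphi_i(y)=1$ for all $y$. Put $g(y)=(f(y),c_y)$, where $c_y(i)=(i+1)\varphi_i(y)$ for $i\in I$ and all other coordinates of $c_y$ are zero. By local finiteness, $g$ is continuous. We check the hypothesis of Lemma \ref{fingers}.

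Fix $y$. At the point $g(y)$ we have $s_j\leq1$ if $y\notin V_j$, and $s_j=2^{-j}\exp(j+1)>1$ if $\varphi_j(y)=1$. Take $k$ with $s_k(g(y))$ maximal. Then $s_k(g(y))>1$, so $y\in V_k$. Hence $t_k(g(y))\leq1$ and $g(y)\in\Omega_k\subseteq\Omega(y)$. Now let $y\in V_i$. Since $V_i$ meets $V_k$, the function $t_k$ does not depend on $c(i)$. So increasing the coordinate $c(i)$ of $g(y)$ keeps the point in $\Omega_k$, and eventually brings it into $\Omega_i$. Thus every such $\Omega_i$ meets $\Omega_k$, and $\Omega(y)$ is connected by (b).

Let $f'$ be the map given by Lemma \ref{fingers}. Item 4 holds because $f'=g$ on $B$, and item 2 follows from (c). For any $y$ there is $i$ with $y\in V_i$ and $f'(y)\in\Omega_i$. Then $f'_H(y)\in W_i$, so $\|f'_H(y)-f(y)\|<3r_i\leq\varepsilon(y)$, which is item 1. If also $f'(y')\in\Omega_i$, choose $j$ with $y'\in V_j$ and $f'(y')\in\Omega_j$. By (a), $V_j$ meets $V_i$. Hence the preimage of $\Omega_i$ has diameter at most $\eta$, which is item 3.
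\end{proof}

\begin{proof}[Proof of Proposition \ref{dense}]
Give $E^m$ the sum norm. We construct maps $f_m\colon Y\to E^m$ and $1$-Lipschitz functions $\delta_m\colon E^m\to[0,1]$ such that $\delta_m\circ f_m>0$ and the closure of $f_m(Y)$ contains $M\times E^{m-1}$.

By (F5) there is a closed embedding $j\colon Y\to E$ with image in $M$. Apply Lemma \ref{fingers} to $g=j$, with the one-element cover of $Y$ and $\Omega_0=M$. We obtain $f_1\colon Y\to M$ with dense image and $f_1=j$ on $B$. Put $\delta_1(h)=\min\{1,\operatorname{dist}(h,E\setminus M)\}$, which is $1$ if $M=E$.

Given $f_1,\dots,f_m$, obtain $f_{m+1}$ by applying Lemma \ref{step} to $f_m$, with
\[\eta=2^{-m-1},\qquad\varepsilon(y)=\min_{1\leq k\leq m}2^{k-m-3}\delta_k(f_k(y)).\]
For $m\geq2$ put
\[\delta_m(h)=\sup\{r\in[0,1]\mid\diam f_m^{-1}(\ball(h,r))\leq2^{-m}\},\]
where $\diam\emptyset=0$. This function is $1$-Lipschitz. Items 2 and 3 of Lemma \ref{step} give the other inductive requirements.

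The function $\varepsilon$ used at step $m$ is at most $2^{-m-2}$. Hence each coordinate of $f_m$ converges uniformly as $m\to\infty$. The limit is a map $e=(e_0,e_1,\dots)$, and summing the errors gives
\begin{equation}\label{close}
\|e(y)|k-f_k(y)\|\leq\min\Bigl\{\tfrac14\delta_k(f_k(y)),\ 2^{-k-1}\Bigr\}\qquad(k\geq1).
\end{equation}
Define $U_m=\{h\in M\times E^{m-1}\mid\delta_m(h)>0\}$. By the first bound in \eqref{close}, $\delta_k(e(y)|k)>0$ for all $k$. The case $k=1$ gives $e_0(y)\in M$, and so $e(Y)\subseteq L(U)$. By the second bound and the density of the images $f_k(Y)$, the set $e(Y)$ is dense in $M\times E^\om$.

We claim that if $e(y_n)\to a\in L(U)$, then $(y_n)$ is a Cauchy sequence. Fix $k\geq2$ and put $\delta=\delta_k(a|k)>0$. For large $n$ we have $\|e(y_n)|k-a|k\|<\delta/4$. By \eqref{close}, the number $t=\|f_k(y_n)-a|k\|$ then satisfies
\[t<\delta/4+\delta_k(f_k(y_n))/4\leq\delta/4+(\delta+t)/4.\]
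So $t<2\delta/3$. Thus almost all $y_n$ lie in $f_k^{-1}(\ball(a|k,2\delta/3))$, which has diameter at most $2^{-k}$. This proves the claim.

The claim, density and completeness give $e(Y)=L(U)$. If $e(y_n)\to e(y)$, then the claim applied to $y_0,y,y_1,y,\dots$ gives $y_n\to y$. So $e$ is a homeomorphism onto $L(U)$.

By item 4 of Lemma \ref{step}, on $B$ we have $e_0=j$ and $e_m(b)(*)=0$ for $m\geq1$. In particular, $e(B)$ is the graph of a map defined on the closed set $j(B)$, so it is closed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By (F3) we may assume that $M$ is an open subset of $E$. Apply Proposition \ref{dense} with $Y=X$ and $B=\emptyset$, and put $X_T=L_T(U)$. A dense sequence of $L(U)$ is dense in every $X_T$, so Lemma \ref{family} provides the presentations. If $T$ is well-founded, then $X_T=L(U)\simeq X$. Otherwise $X_T\simeq M$ by Proposition \ref{hilbert}.
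\end{proof}

\section{Spaces with points of local compactness}\label{local}

Here we show that the hypothesis of Theorem \ref{main} is necessary, and we prove a version for other Polish spaces. The first fact is a variant of the familiar use of one-point compactifications.

\begin{proposition}\label{kappa}
There is a Borel invariant $\kappa$ on the Polish spaces, with values modulo an analytic equivalence relation whose classes are Borel, such that $X$ and $Y$ have the same value iff $X^\lc\simeq Y^\lc$.
\end{proposition}

\begin{proof}
For a special point $x_i$ and a rational $r\in(0,1]$, put $v_{i,r}(x)=\max\{0,r/2-d(x,x_i)\}$ if $\ball(x_i,r)$ has compact closure, and put $v_{i,r}=0$ otherwise. These functions have compact supports inside $X^\lc$, and they separate points of $X^\lc$ from closed sets. Together with one extra zero coordinate, they define a map $v$ from $X$ into a face of $Q$. Let $\kappa(d)$ be the closure of $\{v(x_i)\mid i\in\om\}\cup\{0\}$. This is a Z-set of $Q$ which depends on $d$ in a Borel way. It is the one-point compactification of $X^\lc$, with $0$ as the added point.

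By (F4), $X^\lc\simeq Y^\lc$ iff the two compact sets lie in one orbit of the Polish group of homeomorphisms of $Q$ fixing $0$. This orbit relation is analytic, and its classes are Borel \cite[15.14]{ke}.
\end{proof}

In particular, only nowhere locally compact spaces degenerate to $\ell^2$. A homogeneous space is either locally compact or nowhere locally compact, so we obtain the following complete answer for such spaces. It applies, for instance, to the underlying spaces of Polish groups.

\begin{corollary}
Two homogeneous Polish spaces agree on all Borel invariants iff they are homeomorphic or neither is locally compact.
\end{corollary}

For a Polish space $X$, let $C(X)$ be the closure of $X^\lc$, let $B(X)$ be the boundary of $C(X)$, and let $R(X)=X\setminus C(X)$.

\begin{theorem}\label{relative}
Let $X$ be Polish with $R(X)\neq\emptyset$, and let $M$ be a connected $\ell^2$-manifold. There is a continuous family of presentations of spaces $X_T$ such that $X_T\simeq X$ for well-founded $T$. For ill-founded $T$, the space $X_T$ is obtained by gluing $C(X)$ to a copy of $M$ along $B(X)$, embedded in that copy as a Z-set, and $R(X_T)\simeq M$.
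\end{theorem}

\begin{proof}
Write $C,B,R$ for the three sets, and let $Y=R\cup B$ be the closure of $R$. Then $B$ is closed and nowhere dense in $Y$. The space $Y$ is nowhere locally compact, because a compact set with non-empty interior in $Y$ would be a neighborhood in $X$ of a point of $R$. Take $U$ and $e$ from Proposition \ref{dense}.

Glue $C$ to $M\times E^\om$ by identifying $B$ with the closed set $e(B)$. The resulting space $P$ is a perfect image of the topological sum, so it is Polish. Put $X_T=C\cup L_T(U)\subseteq P$. These are the sections of a $G_\delta$ set, and $C\cup L(U)\simeq X$ is dense in each of them. So Lemma \ref{family} applies, and $X_T\simeq X$ for well-founded $T$.

Let $T$ be ill-founded. By Proposition \ref{hilbert}, $L_T(U)\simeq M$, and its closed subset $e(B)\subseteq L_*$ is a Z-set. No point of $L_T(U)$ has a compact neighborhood in $X_T$, and $C\setminus B$ is open in both $X$ and $X_T$. Hence $X_T^\lc=X^\lc$. It follows that $R(X_T)=L_T(U)\setminus e(B)$, which is homeomorphic to $M$ by (F4).
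\end{proof}

\begin{corollary}
Let $X,X'$ be Polish spaces with $R(X),R(X')\neq\emptyset$. If the pairs $(C(X),B(X))$ and $(C(X'),B(X'))$ are homeomorphic, then $X$ and $X'$ agree on all Borel invariants, and every property which distinguishes them is $\bP$-hard or $\bS$-hard.
\end{corollary}

\begin{proof}
Take $M=\ell^2$ in Theorem \ref{relative}. By (F4), the glued space depends only on the pair, up to homeomorphism. So $X$ and $X'$ degenerate to the same space, and Lemma \ref{hard} applies.
\end{proof}

\section{Complexity of homeomorphism classes}\label{homeo}

We now consider the set of presentations of a single space. Item 1 below is Ryll-Nardzewski's theorem \cite{rn}, and the case of the real line is due to Harrison-Trainor and Haydar \cite{hh}.

\begin{theorem}\label{classes}
Let $X$ be a non-empty Polish space and let $[X]\subseteq\Met$ be its homeomorphism class.
\begin{enumerate}
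\item If $X$ is compact, then $[X]$ is Borel.
\item If $X$ is not compact, then $[X]$ is $\bP$-hard, and hence not analytic.
\item If $X$ is locally compact but not compact, then $[X]$ is $\bP$-complete.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $X$ is locally compact. Then $Y\simeq X$ iff $Y$ is locally compact and has the same $\kappa$-value as $X$. By Proposition \ref{kappa}, this condition is coanalytic. If $X$ is compact, we may replace ``locally compact'' by ``compact'' and obtain a Borel condition. It remains to prove item 2.

First suppose that $R(X)\neq\emptyset$. One of the non-homeomorphic manifolds $\ell^2$ and $S^1\times\ell^2$ is not homeomorphic to $R(X)$. With this manifold as $M$, Theorem \ref{relative} gives a family in which $X_T\simeq X$ iff $T$ is well-founded.

Now suppose that $X^\lc$ is dense. We first choose a continuum $K$ such that no clopen subset of $X\setminus X^\lc$ is homeomorphic to $K\times\cN$. If such a clopen set exists for $K$, then every component of $X\setminus X^\lc$ which meets it is homeomorphic to $K$. So the clopen sets for non-homeomorphic continua are disjoint, and only countably many types of $K$ are excluded. Since there are uncountably many types of continua, a suitable $K$ exists.

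Fix a complete metric on $X$. The dense set $X^\lc$ is not totally bounded, so it contains a discrete family (in $X$) of open sets $V_n$, $n\geq1$, with points $x_n\in V_n$. Let $\varphi_n\colon X\to[0,1-2^{-n}]$ be a map vanishing outside $V_n$, with $\varphi_n(x_n)=1-2^{-n}$. Put $\varphi=\sum_n\varphi_n$. By (F5), take a bounded closed embedding $j\colon X\to E$ and regard $K\times\cN$ as a closed subset of $E$. Let $(r_n)$ be a sequence in $K\times\cN$ which clusters at each point of this set. Define $u\colon X\to E\times\mathbb R\times E$ by
\[u(x)=\Bigl((1-\varphi(x))j(x),\ \varphi(x),\ \sum_n\varphi_n(x)r_n\Bigr).\]

Suppose that $u(y_k)$ converges, and let $t=\lim_k\varphi(y_k)$. If $t<1$, then $j(y_k)$ converges, so $y_k$ converges in $X$. If $t=1$, then the first coordinates tend to $0$. The third coordinates eventually have the form $\varphi(y_k)r_{n_k}$, so their limit is in $K\times\cN$. Conversely, every point of $\{0\}\times\{1\}\times(K\times\cN)$ is a cluster point of $(u(x_n))$. Thus $u$ is an embedding, and the closure of $u(X)$ is a Polish space $X\cup(K\times\cN)$ in which $X$ is open and dense.

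Put $X_T=X\cup(K\times N_T)$ and apply Lemma \ref{family}. For well-founded $T$ we have $X_T=X$. For ill-founded $T$, the set $K\times N_T$ is closed and nowhere locally compact. Hence
\[X_T\setminus X_T^\lc=(X\setminus X^\lc)\cup(K\times N_T).\]
The second coordinate is $0$ on the first piece and $1$ on the second. So $X_T\setminus X_T^\lc$ has a clopen subset homeomorphic to $K\times\cN$, and $X_T\not\simeq X$ by the choice of $K$.
\end{proof}

\section{Complexity of index sets}\label{numb}

Recall from \cite[Section 7]{bks} that $\mu$ numbers the effective Polish spaces, that is, the $\Pi^0_2$-subspaces of $Q$. The equivalent numberings $\pi$ and $\iota$ number the effective quasi-Polish spaces, as $\Pi^0_2$-subspaces of $P\om$ and as spaces of ideals of c.e.\ transitive relations. Products and sums are computable in all three numberings. These presentations do not list a dense sequence, so the proofs are much shorter and need no oracle.

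\begin{theorem}\label{index}
\begin{enumerate}
\item Let $\nu\in\{\mu,\pi,\iota\}$. If the $\nu$-index set of a property is neither empty nor $\om$, then it is $\Pi^1_1$-hard or $\Sigma^1_1$-hard under $m$-reducibility.
\item If a property is true of some effective Polish space and false of $\ell^2$, then its $\mu$-index set is $\Pi^1_1$-hard. With ``true'' and ``false'' exchanged, it is $\Sigma^1_1$-hard.
\end{enumerate}
\end{theorem}

\begin{proof}
We let $T$ range over a uniformly computable sequence of trees for which well-foundedness is $\Pi^1_1$-complete.

1. Let the property be true of $X$ and false of $Y$, both in the range of $\nu$. From $T$ we can compute a $\nu$-index of $(X\times N_T^+)\sqcup(Y\times N_T)$. This space is homeomorphic to $X$ if $T$ is well-founded, and to $W=(X\sqcup Y)\times\cN$ otherwise. So the index set is $\Pi^1_1$-hard if $W$ lacks the property. If $W$ has the property, exchange $X$ and $Y$ to obtain $\Sigma^1_1$-hardness.

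2. The cube $Q$ embeds computably in $E$ as an effectively closed set. So we can write a given effective Polish space as $X=\bigcap_{m\geq1}O_m$, with uniformly effectively open sets $O_m\subseteq E$. Define a tower over $E$ by
\[U_m=\{(a_0,\dots,a_{m-1})\mid a_0\in O_m\text{ and }\|a_j\|<2^{-m}\text{ for }1\leq j<m\}.\]
Then $L(U)=X\times\{0\}^\om\simeq X$. The sets $A_T$ are uniformly effectively closed, so $L_T(U)$ is uniformly $\Pi^0_2$ in the computable Polish space $E\times E^\om$. The latter is computably homeomorphic to a $\Pi^0_2$-subspace of $Q$, so we can compute a $\mu$-index of $L_T(U)$. This space is homeomorphic to $X$ for well-founded $T$, and to $\ell^2$ otherwise by Proposition \ref{hilbert}.
\end{proof}

In particular, every non-trivial property with a $\Pi^1_1$ index set has a $\Pi^1_1$-complete one. For the separation axioms, completeness in the numbering $\iota$ therefore follows from the upper bounds in \cite[Section 10]{bks} alone. The constructions there give more, since they produce c.e.\ spaces and treat several axioms simultaneously.

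\section{Borel invariants of quasi-Polish spaces}\label{quasi}

In this section presentations are taken from $\Ser$. For a non-empty quasi-Polish space $X$, put $\tau(X)=(n,i)$. Here $n\leq\om$ is the number of atoms of the Boolean algebra of regular open sets of $X$, and $i=0$ if this algebra is atomic, $i=1$ otherwise.

\begin{theorem}\label{qp}
The function $\tau$ is a Borel invariant. If $\tau(X)=\tau(Y)$, then $X$ and $Y$ agree on all Borel invariants, and every property which distinguishes them is $\bP$-hard or $\bS$-hard. Consequently, a property of quasi-Polish spaces is Borel iff it depends only on $\tau$.
\end{theorem}

\begin{proof}
Let ${\prec}\in\Ser$. Call $k$ \emph{atomic} if any two elements above $k$ have a common upper bound. This says that any two non-empty open subsets of $[k]$ meet, or equivalently that the interior of the closure of $[k]$ is an atom. Every atom arises in this way. Two atomic elements give the same atom iff they have a common upper bound. The algebra is atomic iff every element lies below an atomic one. Hence $\tau$ is arithmetical in $\prec$.

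Next we find a dense $G_\delta$ subspace $G\subseteq X$ whose homeomorphism type depends only on $\tau(X)$. Remove from $X$ the boundaries of the sets in a countable base. The remaining set $G_0$ is dense, since quasi-Polish spaces are Baire spaces. It is $T_0$ and has a countable base of clopen sets, so it is metrizable. Being quasi-Polish, it is Polish \cite{br}. A dense subspace has the same algebra of regular open sets as the whole space. So if $\tau(X)=(n,i)$, then the set $I$ of isolated points of $G_0$ has $n$ elements, and $J=G_0\setminus\overline I$ is non-empty iff $i=1$. Remove a countable dense subset from $J$, and let $G$ be the union of the remainder with $I$. By the Alexandrov--Urysohn theorem, $G$ is the sum of $n$ isolated points and $i$ copies of $\cN$.

We now show that $X$ and $G$ degenerate to the same space. Write $X\setminus G=\bigcup_mF_m$ with each $F_m$ closed. Let $\cN^\top=\cN\cup\{\top\}$, whose non-empty open sets are the sets $V\cup\{\top\}$ with $V$ open in $\cN$ (possibly empty). This space is quasi-Polish. Indeed, it is the space of ideals of the strict prefix order on $\om^{<\om}$ with a reflexive greatest element added. For closed $A\subseteq\cN$, let $W(A)$ be the set of $(x,s)\in X\times(\cN^\top)^\om$ such that, for all $m$,
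\[(x\notin F_m\text{ and }s_m=\top)\quad\text{or}\quad(x\in F_m\text{ and }s_m\in A).\]
The homeomorphism type of $W(A)$ depends only on that of $A$. We have $W(\emptyset)=G\times\{\top\}^\om\simeq G$. If $A$ is a singleton, then $W(A)$ is the graph of a continuous function on $X$, because the $F_m$ are closed. So $W(A)\simeq X$ in this case. Moreover, $W(\emptyset)$ is dense in every $W(A)$, since $\top$ belongs to every non-empty open subset of $\cN^\top$.

For $A=N_T$ and for $A=N_T^+$, each displayed condition is a Boolean combination of open conditions on $(T,x,s)$. So Lemma \ref{family} applies to both families, and it gives
\[G\dg W(\cN)\qquad\text{and}\qquad X\dg W(\cN).\]
If $\tau(Y)=\tau(X)$, then in the same way $G$ and $Y$ have a common degeneration. Thus $X$ and $Y$ are joined by a zigzag of four degenerations, and the second assertion follows from Lemma \ref{hard}. The last assertion follows because $\tau$ takes only countably many values.
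\end{proof}

\begin{remark}
Two questions remain. First, the family in Theorem \ref{main} is computable from an oracle depending on $X$ and $M$. Our proof does not remove this oracle when $X$ is computable, because Lemma \ref{fingers} needs a uniform choice of closed discrete sets. Second, Theorem \ref{relative} reduces the description of the Borel invariants of arbitrary Polish spaces to the pair $(C(X),B(X))$ and the question whether $C(X)=X$. We have not determined how much of this pair, beyond $X^\lc$, the Borel invariants detect.
\end{remark}

\begin{thebibliography}{99}
\bibitem{an} R. D. Anderson. On topological infinite deficiency. \emph{Michigan Math. J.} 14 (1967), 365--383.
\bibitem{ahw} R. D. Anderson, D. W. Henderson, J. E. West. Negligible subsets of infinite-dimensional manifolds. \emph{Compositio Math.} 21 (1969), 143--150.
\bibitem{bp} C. Bessaga, A. Pe\l czy\'nski. \emph{Selected Topics in Infinite-Dimensional Topology}. PWN, 1975.
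\bibitem{bo} P. L. Bowers. Dense embeddings of nowhere locally compact separable metric spaces. \emph{Topology Appl.} 26 (1987), 1--12.
\bibitem{br} M. de Brecht. Quasi-Polish spaces. \emph{Ann. Pure Appl. Logic} 164 (2013), 356--381.
\bibitem{br2} M. de Brecht. Some notes on spaces of ideals and computable topology. \emph{CiE 2020}, LNCS 12098, 26--37.
\bibitem{bks} M. de Brecht, T. Kihara, V. Selivanov. Ideal presentations and numberings of some classes of effective quasi-Polish spaces. arXiv:2301.08469.
\bibitem{bps} M. de Brecht, A. Pauly, M. Schr\"oder. Overt choice. \emph{Computability} 9 (2020), 169--191.
\bibitem{ch} A. Chigogidze. \emph{Inverse Spectra}. North-Holland, 1996.
\bibitem{ds} G. Debs, J. Saint Raymond. The descriptive complexity of connectedness in Polish spaces. \emph{Fund. Math.} 249 (2020), 261--286.
\bibitem{flr} V. Ferenczi, A. Louveau, C. Rosendal. The complexity of classifying separable Banach spaces up to isomorphism. \emph{J. London Math. Soc.} 79 (2009), 323--345.
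\bibitem{glm} S. Gao, Q. Li, H. Miao. A universal quasi-Polish space. arXiv:2610.11417.
\bibitem{hh} M. Harrison-Trainor, E. Haydar. Measuring the complexity of characterizing $[0,1]$, $S^1$, and $\mathbb R$ up to homeomorphism. arXiv:2407.20215.
\bibitem{he} D. W. Henderson. Infinite-dimensional manifolds are open subsets of Hilbert space. \emph{Topology} 9 (1970), 25--33.
\bibitem{ke} A. S. Kechris. \emph{Classical Descriptive Set Theory}. Springer, 1995.
\bibitem{mi} E. Michael. Continuous selections I. \emph{Ann. of Math.} 63 (1956), 361--382.
\bibitem{ns} A. Nies, S. Solecki. Local compactness for computable Polish metric spaces is $\Pi^1_1$-complete. \emph{CiE 2015}, LNCS 9136, 286--290.
\bibitem{rice} H. G. Rice. Classes of recursively enumerable sets and their decision problems. \emph{Trans. Amer. Math. Soc.} 74 (1953), 358--366.
\bibitem{rn} C. Ryll-Nardzewski. On a Freedman's problem. \emph{Fund. Math.} 57 (1965), 273--274.
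\bibitem{to} H. Toru\'nczyk. Characterizing Hilbert space topology. \emph{Fund. Math.} 111 (1981), 247--262; correction, 125 (1985), 89--93.
\end{thebibliography}

\end{document}
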